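\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathsf D}
\newcommand{\HS}{\mathsf{HS}}
\newcommand{\Fit}{\mathsf{Fit}}
\newcommand{\Feas}{\mathsf{Feas}}
\newcommand{\kprod}{\bowtie}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }

\title{Universal Closest Refinement via a Single Hilbert-Space Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
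\maketitle

\begin{abstract}
We give a short proof of Chan's universal closestness theorem. The theorem
says that a closed bipartite relation between Polish spaces carries a
refinement pair that is closest for all data-processing divergences at once,
and that such pairs are exactly those formed by a level-optimal maximin
refinement and a proportional response to it. For existence, we project the
constant pair $(\frac12,\frac12)$ onto the cone of square-integrable marginal
densities of measures on the relation. The projection supplies both
refinements, and its level sets certify their optimality at every level. The
characterization is the equality case of a chain of two inequalities, and it
holds for Borel relations that need not be closed. The proof uses no
augmentation, max-flow/min-cut theorem, compactification, or theory of general
convex divergences.
\end{abstract}

\section{Introduction}
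\label{sec:intro}

When both sides of a bipartite relation carry a measure, each side can spread
its mass over the edges, and one may ask how similar the two resulting edge
measures can be made. Chan~\cite[Theorem~1.1]{Chan} proved that, for closed
relations between Polish spaces, one choice is best for every divergence
satisfying the data-processing inequality. He also described all such choices.

The present paper proves that theorem from two ingredients. The first is a
chain of two inequalities whose equality cases are the two conditions in
Chan's description. The second is a least-squares problem whose solution
makes the whole chain tight.

\subsection{The closest refinement problem}

Let $\E\subseteq\Omega_0\times\Omega_1$ be a relation, and let $\nu_0,\nu_1$
be finite measures on its two sides. A feasible pair $(\pi_0,\pi_1)$ consists
of two measures on $\E$, called refinements, such that $\pi_\iota$ has
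marginal $\nu_\iota$ on side $\iota$. It is universally closest if it
minimizes $\D(\pi_0\|\pi_1)$ for every divergence $\D$ that does not increase
under Markov kernels.

Two further notions enter the theorem. Informally, $\pi_0$ is level-optimal
maximin if, for each $t>0$, it delivers as much mass as possible under the cap
$t\nu_1$. In a proportional response to $\pi_0$, each point of $\Omega_1$
sends its own mass back in the proportions in which it received mass.
Section~\ref{sec:prelim} gives the exact definitions.

\subsection{Main result}

\begin{theorem}[Universal closestness]
\label{thm:main}
Let $\nu_0,\nu_1$ be finite nonzero Borel measures on Polish spaces
$\Omega_0,\Omega_1$, and let $\E\subseteq\Omega_0\times\Omega_1$ be a Borel
relation in which every point has a neighbor. The following conditions on a
feasible pair $(\pi_0,\pi_1)$ are equivalent:
\begin{enumerate}[(i)]
\item the pair is universally closest;
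\item $\pi_0$ is level-optimal maximin, and $\pi_1$ is a proportional
response to $\pi_0$;
\item $\pi_1$ is level-optimal maximin, and $\pi_0$ is a proportional
response to $\pi_1$.
\end{enumerate}
Thus the two members of a universally closest pair are both level-optimal
maximin, and each is a proportional response to the other. If $\E$ is closed,
then a universally closest pair exists.
\end{theorem}

For closed $\E$ this is the full statement of \cite[Theorem~1.1]{Chan}. The
equivalence for nonclosed relations comes at no extra cost. Existence can
fail for such relations \cite[Lemma~3.7 and Proposition~A.1]{Chan}. The
companion results of \cite{Chan} on strictly convex minimizers and Walrasian
equilibria are neither used nor reproved here.

\subsection{Proof architecture and governing ideas}

Write $|\mu|$ for total mass and $\wedge$ for the minimum of two measures.
Let $P$ be the marginal of $\pi_0$ on $\Omega_1$, and let $\Fit_1(t)$ be the
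supremum of the masses of measures on $\E$ with marginals at most $\nu_0$ and
$t\nu_1$. Every feasible pair satisfies
\[
  |\pi_0\wedge t\pi_1|\;\le\;|P\wedge t\nu_1|\;\le\;\Fit_1(t),
  \qquad t>0.
\]
Equality on the right for all $t$ is the definition of level-optimal maximin.
Equality on the left for all $t$ turns out to mean proportional response.
Equality of the two ends for all $t$ means universal closestness, by
Blackwell's theorem. This gives the characterization.

For existence, we choose a measure $\gamma$ on $\E$, with marginals $f\nu_0$
and $g\nu_1$, to minimize
\begin{equation}
\label{eq:least_squares}
  \int\bigl(f-\tfrac12\bigr)^2\,d\nu_0+\int\bigl(g-\tfrac12\bigr)^2\,d\nu_1 .
\end{equation}
Neither marginal is prescribed. The first-order conditions say that
$f(x)+g(y)\ge1$ on $\E$, in a suitable almost-everywhere sense, with equality
$\gamma$-a.e. The two refinements are $\gamma/f$ and $\gamma/g$, with any
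leftover mass placed arbitrarily. Level sets of $f$ and $g$ then show that
the two ends of the chain agree.

The proof in \cite{Chan} instead minimizes a strictly convex divergence over
refinements from one side. In that problem mass can escape on the other side,
so attainment uses a compactification and lower semicontinuity of entropy
functionals (Proposition~6.1 there). The minimizer is shown to be
level-optimal by an exchange argument that preserves the prescribed marginal.
This rests on an augmentation lemma, obtained from finite flow networks and
weak-$*$ compactness (Lemma~5.3, Theorem~6.2). Hinge representations and
Fenchel approximation then give convex optimality (Lemma~4.3, Theorem~6.3),
and adjoint divergences together with a uniqueness lemma give the converse
(Lemma~6.6, Theorem~7.3).

None of these steps occurs below. Problem~\eqref{eq:least_squares} controls
both marginals, so no mass escapes. Its feasible set is a cone, so the only
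perturbations we need are adding a measure to $\gamma$ and scaling $\gamma$
down. The classical theorems that we quote are listed in
Section~\ref{sec:classical}; the proof in \cite{Chan} also uses a form of each.

\subsection{Related work}

The theorem and its definitions are due to Chan~\cite{Chan}. We retain his use
of Blackwell's theorem~\cite{Bla51,Bla53} to pass from hockey-stick
divergences to all others. We also retain three small devices from his paper,
each reproved where it is used: placing leftover mass by a selector,
truncating a plan through its disintegration, and merging the two kernels of
a proportional response.

The finite theory is due to Chan and Xue~\cite{CX}. They observed that
$\pi_0\wedge t\pi_1$ is a fractional matching, and proved it maximum for all
$t$ by a primal--dual analysis of the density decomposition.
Proposition~\ref{prop:criterion} is a measure-theoretic form of their
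reduction to matchings. Pairs that are simultaneously hardest to distinguish
appear earlier as the least favorable pairs of Huber and Strassen~\cite{HS}.
Proposition~\ref{prop:response} is an instance of the classical description
of sufficiency by likelihood ratios; compare Halmos and Savage~\cite{HaS}.

The principle that the level sets of one quadratic minimizer solve a whole
parametric family of problems goes back to Fujishige~\cite{Fuj}. Anantharam
and Salez~\cite{AS} use such level-set certificates for balanced loads on
infinite graphs. Thresholding a fractional vertex cover is a standard way to
prove the K\H{o}nig--Egerv\'ary theorem. Penalizing both marginals in place of
prescribing them is the basis of unbalanced optimal transport~\cite{LMS}, and
Chapel et al.~\cite{CFWFG} treat the quadratic case as nonnegative least
squares. Our contribution is to show that the particular two-sided
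problem~\eqref{eq:least_squares} produces a universally closest pair together
with all of its optimality certificates.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains definitions and classical facts.
Section~\ref{sec:overlap} proves the chain and determines its equality cases.
Section~\ref{sec:projection} solves the least-squares problem, and
Section~\ref{sec:pairs} deduces Theorem~\ref{thm:main}.

\section{Preliminaries}
\label{sec:prelim}

We recall the framework of \cite{Chan} and then state the outside results on
which the proof depends. Definitions are written for side~$0$; those for
side~$1$ are obtained by exchanging the indices. All measures are finite and
nonnegative.

\subsection{Plans and Refinements}

\begin{assumption}[Borel Relation With Nonempty Neighborhoods]
Throughout, $\Omega_0,\Omega_1$ are Polish spaces with nonzero Borel measures
$\nu_0,\nu_1$, and $\E\subseteq\Omega_0\times\Omega_1$ is Borel. The sets
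$N_1(x):=\{y:(x,y)\in\E\}$ and $N_0(y):=\{x:(x,y)\in\E\}$ are nonempty for
all $x\in\Omega_0$ and $y\in\Omega_1$.
\end{assumption}

The marginals of a measure $\sigma$ on $\Omega_0\times\Omega_1$ are denoted
by $[\sigma]_0$ and $[\sigma]_1$. A function on either factor is also viewed
as a function on the product. For a measure $\eta$ on $\Omega_1$ and a Markov
kernel $K$ from $\Omega_1$ to $\Omega_0$, the measure $K(y,dx)\,\eta(dy)$ on
the product is denoted by $\eta\kprod K$. Finally, $P\wedge Q$ is the largest
measure below both $P$ and $Q$. With respect to any measure dominating both,
its density is the minimum of their densities.

\begin{definition}[Plans, Refinements and Payloads]
A \emph{plan} is a Borel measure on $\Omega_0\times\Omega_1$ that vanishes
outside $\E$. A \emph{refinement} from side~$0$ is a plan $\pi_0$ with
$[\pi_0]_0=\nu_0$, and its \emph{payload} is $[\pi_0]_1$. The set of these
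refinements is $\Pi_0$. A \emph{feasible pair} is an element of
$\Pi_0\times\Pi_1$.
\end{definition}

\begin{definition}[Level-Optimal Maximin]
\label{defn:maximin}
For $t>0$, let $\Feas_1(t)$ be the set of plans $\sigma$ with
$[\sigma]_0\le\nu_0$ and $[\sigma]_1\le t\nu_1$, and put
$\Fit_1(t):=\sup\{|\sigma|:\sigma\in\Feas_1(t)\}$. A refinement
$\pi_0\in\Pi_0$ with payload $P$ is \emph{level-optimal maximin} if
\[
  |P\wedge t\nu_1|=\Fit_1(t)\qquad\text{for all }t>0.
\]
\end{definition}

If $P=r\nu_1+P^\perp$ with $P^\perp\perp\nu_1$, then
$P\wedge t\nu_1=(r\wedge t)\nu_1$. This is the truncated payload of
\cite[Definition~4.1]{Chan}, so the two definitions agree.

\begin{definition}[Proportional Response]
\label{defn:response}
Let $\pi_0\in\Pi_0$ have payload $P$ and disintegration $\pi_0=P\kprod K$.
Write $\nu_1=\nu_1^{\ac}+\nu_1^\perp$ with $\nu_1^{\ac}\ll P$ and
$\nu_1^\perp\perp P$. A \emph{proportional response} to $\pi_0$ is any measure
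\[
  \nu_1^{\ac}\kprod K+\nu_1^\perp\kprod K^{\fb},
\]
where $K^{\fb}$ is a Markov kernel with $K^{\fb}(y,N_0(y))=1$ for
$\nu_1^\perp$-a.e.\ $y$.
\end{definition}

\subsection{Divergences and Overlap}

\begin{definition}[Channel-DPI and Universal Closestness]
A \emph{divergence} $\D$ assigns a value $\D(P\|Q)\in[-\infty,+\infty]$ to
any two measures on a common measurable space. It satisfies
\emph{channel-DPI} if $\D(K_\#P\|K_\#Q)\le\D(P\|Q)$ for all $P,Q$ and all
Markov kernels $K$, where $K_\#P:=\int K(z,\cdot)\,P(dz)$. A feasible pair is
\emph{universally closest} if, for each such $\D$, it minimizes
$\D(\pi_0\|\pi_1)$ over $\Pi_0\times\Pi_1$.
\end{definition}

Exchanging the arguments of a divergence preserves channel-DPI. Hence
universal closestness does not depend on which side is listed first.

We call $|P\wedge tQ|$ the \emph{overlap} of $(P,Q)$ at level $t$. The measure
$K_\#(P\wedge tQ)$ lies below both $K_\#P$ and $tK_\#Q$, and Markov kernels
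preserve mass. Therefore
\begin{equation}
\label{eq:overlap_dpi}
  |P\wedge tQ|\le|K_\#P\wedge tK_\#Q|,
\end{equation}
and the hockey-stick divergence $\HS_t(P\|Q):=|P|-|P\wedge tQ|$ satisfies
channel-DPI.

\subsection{Classical Tools}
\label{sec:classical}

Besides the Radon--Nikodym theorem and the nearest-point theorem in Hilbert
space, we use the following four results.

\begin{fact}[Disintegration; see \cite{Kal}]
\label{fact:disintegration}
Every Borel measure $m$ on $\Omega_0\times\Omega_1$ equals $[m]_1\kprod K$
for a Markov kernel $K$, which is unique $[m]_1$-a.e.
\end{fact}

\begin{fact}[Jankov--von Neumann selection; see {\cite[Theorem~18.1]{Kec}}]
\label{fact:selection}
There is a universally measurable map $s:\Omega_0\to\Omega_1$ whose graph lies
in $\E$. After a change on a $\nu_0$-null set, $s$ is Borel and
$(x,s(x))\in\E$ for $\nu_0$-a.e.\ $x$.
\end{fact}

\begin{fact}[Prokhorov and Portmanteau theorems; see {\cite[Chapter~8]{Bog}}]
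\label{fact:prokhorov}
On a Polish space, a weakly convergent sequence of measures is tight, and a
tight sequence with bounded masses has a weakly convergent subsequence. If
$\sigma_n\to\sigma$ weakly and $U$ is open, then
$\sigma(U)\le\liminf_n\sigma_n(U)$.
\end{fact}

\begin{fact}[Blackwell's theorem for two hypotheses \cite{Bla51,Bla53,Tor}]
\label{fact:blackwell}
Let $P,Q,P',Q'$ be probability measures on a standard Borel space. If
$|P'\wedge tQ'|\le|P\wedge tQ|$ for all $t>0$, then some Markov kernel $K$
satisfies $K_\#P'=P$ and $K_\#Q'=Q$.
\end{fact}

The hypothesis of Fact~\ref{fact:blackwell} is the usual comparison of Bayes
risks, since $|P\wedge tQ|/(1+t)$ is the least error probability in testing
$P$ against $Q$ with prior odds $1:t$.

\section{Reduction to Overlaps and the Equality Cases}
\label{sec:overlap}

This section expresses each condition of Theorem~\ref{thm:main} as an equality
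between overlaps. We start with two elementary lemmas, and then treat
universal closestness and proportional response in turn. The relation is not
assumed closed.

\begin{lemma}[Completion]
\label{lem:completion}
Let $\iota\in\{0,1\}$. If a plan $\sigma$ satisfies
$[\sigma]_\iota\le\nu_\iota$, then $\sigma\le\pi$ for some $\pi\in\Pi_\iota$.
\end{lemma}

\begin{proof}
By symmetry take $\iota=0$. Add to $\sigma$ the image of $\nu_0-[\sigma]_0$
under $x\mapsto(x,s(x))$, where $s$ is the Borel map of
Fact~\ref{fact:selection}.
\end{proof}

\begin{lemma}[Overlap chain]
\label{lem:chain}
Let $(\pi_0,\pi_1)$ be a feasible pair, and put $P:=[\pi_0]_1$. For all $t>0$,
\begin{equation}
\label{eq:chain}
  |\pi_0\wedge t\pi_1|\;\le\;|P\wedge t\nu_1|\;\le\;\Fit_1(t).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is \eqref{eq:overlap_dpi} for the coordinate map onto
$\Omega_1$. For the second, write $\pi_0=P\kprod K$ and put
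$\sigma:=(P\wedge t\nu_1)\kprod K$. Since $\sigma\le\pi_0$, it is a plan with
$[\sigma]_0\le\nu_0$. Its other marginal is $P\wedge t\nu_1$. Thus
$\sigma\in\Feas_1(t)$ and $|\sigma|=|P\wedge t\nu_1|$.
\end{proof}

\subsection{Universal closestness as equality throughout}

Completion shows that the bound $\Fit_1(t)$ cannot be improved, while
Blackwell's theorem shows that attaining it is enough.

\begin{proposition}[Overlap criterion]
\label{prop:criterion}
A feasible pair $(\pi_0,\pi_1)$ is universally closest if and only if
\begin{equation}
\label{eq:tight}
  |\pi_0\wedge t\pi_1|=\Fit_1(t)\qquad\text{for all }t>0.
\end{equation}
\end{proposition}

\begin{proof}
Put $a:=|\nu_0|$ and $b:=|\nu_1|$. All members of $\Pi_0$ have mass $a$, and
all members of $\Pi_1$ have mass $b$.

\step{Necessity.}
Let the pair be universally closest, and let $\sigma\in\Feas_1(t)$.
Lemma~\ref{lem:completion} gives a feasible pair with $\pi_0'\ge\sigma$ and
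$\pi_1'\ge\sigma/t$. Since $(\pi_0,\pi_1)$ minimizes $\HS_t$,
\[
  |\sigma|\le|\pi_0'\wedge t\pi_1'|\le|\pi_0\wedge t\pi_1|.
\]
Taking the supremum over $\sigma$ and using \eqref{eq:chain} gives
\eqref{eq:tight}.

\step{Sufficiency.}
Assume \eqref{eq:tight}, and let $(\pi_0',\pi_1')$ be any feasible pair. By
\eqref{eq:chain}, $|\pi_0'\wedge t\pi_1'|\le|\pi_0\wedge t\pi_1|$ for all
$t>0$. Replacing $t$ by $ta/b$ and dividing by $a$ gives the same
inequalities for the probability pairs $(\pi_0'/a,\pi_1'/b)$ and
$(\pi_0/a,\pi_1/b)$. By Fact~\ref{fact:blackwell} and linearity, some Markov
kernel $K$ satisfies $K_\#\pi_0'=\pi_0$ and $K_\#\pi_1'=\pi_1$. Hence
$\D(\pi_0\|\pi_1)\le\D(\pi_0'\|\pi_1')$ whenever $\D$ satisfies channel-DPI.
\end{proof}

\subsection{Proportional response as equality on the left}

The first inequality in \eqref{eq:chain} comes from forgetting $x$. It loses
nothing exactly when the likelihood ratio of the pair depends on $y$ alone.

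\begin{proposition}[Overlap characterization of proportional response]
\label{prop:response}
Let $(\pi_0,\pi_1)$ be a feasible pair, and put $P:=[\pi_0]_1$. Then $\pi_1$
is a proportional response to $\pi_0$ if and only if
$|\pi_0\wedge t\pi_1|=|P\wedge t\nu_1|$ for all $t>0$.
\end{proposition}

\begin{proof}
Put $m:=\pi_0+\pi_1$, so that $[m]_1=P+\nu_1$. Choose Borel densities
$h:=d\pi_0/dm$ and $k:=dP/d[m]_1$ with values in $[0,1]$. Then
$\pi_1=(1-h)m$ and $\nu_1=(1-k)[m]_1$. We show that each of the two
conditions is equivalent to
\begin{equation}
\label{eq:sufficient}
  h(x,y)=k(y)\qquad\text{for $m$-a.e.\ }(x,y).
\end{equation}

\step{Proportional response.}
Assume \eqref{eq:sufficient}, and disintegrate $m=[m]_1\kprod K$. Multiplying
by $k$ and by $1-k$ gives
\begin{equation}
\label{eq:common_kernel}
  \pi_0=P\kprod K,\qquad \pi_1=\nu_1\kprod K.
\end{equation}
Since $\pi_1$ is a plan, $K(y,N_0(y))=1$ for $\nu_1$-a.e.\ $y$. So $\pi_1$ is
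a proportional response, with $K^{\fb}=K$.

Conversely, let $\pi_1$ be as in Definition~\ref{defn:response}. Replace $K$
by $K^{\fb}$ on a $P$-null Borel set that carries $\nu_1^\perp$. This set is
also $\nu_1^{\ac}$-null, so the new kernel satisfies
\eqref{eq:common_kernel}. Adding the two identities gives $m=[m]_1\kprod K$.
Hence $km=P\kprod K=\pi_0$, which is \eqref{eq:sufficient}.

\step{Equality of overlaps.}
Let $c\in(0,1)$ and $t:=c/(1-c)$, so that $u-t(1-u)$ has the same sign as
$u-c$ for every real $u$. Then
\begin{align*}
  |P\wedge t\nu_1|
  &=P(\{k<c\})+t\nu_1(\{k\ge c\})
   =\int\bigl(h\,\mathbf 1_{\{k<c\}}+t(1-h)\,\mathbf 1_{\{k\ge c\}}\bigr)\,dm,\\
  |\pi_0\wedge t\pi_1|
  &=\int\min\{h,\,t(1-h)\}\,dm.
\end{align*}
The first integrand is at least the second. The two coincide where $h=k$, and
they differ where $c$ lies strictly between $h$ and $k$. Thus
\eqref{eq:sufficient} makes the overlaps equal for all $t>0$. Conversely, if
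the overlaps are always equal, then for each $c$ the set where $c$ lies
strictly between $h$ and $k$ is $m$-null. The union of these sets over
rational $c\in(0,1)$ is $\{h\ne k\}$, so \eqref{eq:sufficient} holds.
\end{proof}

\section{Projection onto the Cone of Marginal Densities}
\label{sec:projection}

We now solve the least-squares problem~\eqref{eq:least_squares}. Let
$H:=L^2(\nu_0)\oplus L^2(\nu_1)$, with real scalars. Call a plan $\sigma$
\emph{square-integrable} if $[\sigma]_0\ll\nu_0$, $[\sigma]_1\ll\nu_1$, and
\[
  M\sigma:=\Bigl(\frac{d[\sigma]_0}{d\nu_0},\frac{d[\sigma]_1}{d\nu_1}\Bigr)\in H.
\]
Sums, nonnegative multiples and restrictions of square-integrable plans are
square-integrable. For such a plan and any $(u,v)\in H$,
\begin{equation}
\label{eq:pairing}
  \bigl\langle(u,v),M\sigma\bigr\rangle=\int\bigl(u(x)+v(y)\bigr)\,d\sigma,
\end{equation}
where the integral converges absolutely by the Cauchy--Schwarz inequality.
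The next lemma is the only place where closedness of $\E$ is used.

\begin{lemma}[Closedness of the marginal cone]
\label{lem:cone}
If $\E$ is closed, then the convex cone
$\mathcal C:=\{M\sigma:\sigma\text{ is a square-integrable plan}\}$ is closed
in $H$.
\end{lemma}

\begin{proof}
Let $M\sigma_n\to(u,v)$ in $H$. Since $\nu_0,\nu_1$ are finite, the densities
also converge in $L^1$. So $[\sigma_n]_0\to u\nu_0$ and
$[\sigma_n]_1\to v\nu_1$ in total variation. In particular, the masses are
bounded and both marginal sequences are tight. For compact sets
$C_\iota\subseteq\Omega_\iota$ we have
\[
  \sigma_n\bigl((C_0\times C_1)^{\mathsf c}\bigr)
  \le[\sigma_n]_0(C_0^{\mathsf c})+[\sigma_n]_1(C_1^{\mathsf c}),
\]
so $(\sigma_n)$ is tight as well. By Fact~\ref{fact:prokhorov}, a subsequence
converges weakly to a measure $\sigma$, and $\sigma$ vanishes on the open set
$\E^{\mathsf c}$. The coordinate maps are continuous, so $\sigma$ has
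marginals $u\nu_0$ and $v\nu_1$. Thus $(u,v)=M\sigma\in\mathcal C$.
\end{proof}

In the language of matchings, the projection gives a plan whose own marginal
densities form a fractional vertex cover, tight on the edges that the plan
uses.

\begin{lemma}[First-order conditions]
\label{lem:first_order}
If $\E$ is closed, there are a plan $\gamma$ and Borel functions
$f:\Omega_0\to[0,\infty)$ and $g:\Omega_1\to[0,\infty)$ with
$[\gamma]_0=f\nu_0$ and $[\gamma]_1=g\nu_1$, such that:
\begin{enumerate}[(a)]
\item $f(x)+g(y)\ge1$ holds $\sigma$-a.e., for every square-integrable plan
$\sigma$;
\item $f(x)+g(y)=1$ holds $\gamma$-a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\mathcal C$ is closed and convex, and it contains $0$. Let
$(f,g)=M\gamma$ be its point nearest to $(\frac12,\frac12)$, with $f,g$ chosen
Borel, finite and nonnegative. The nearest point satisfies
\[
  \bigl\langle(f-\tfrac12,\,g-\tfrac12),\;z-M\gamma\bigr\rangle\ge0
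  \qquad\text{for all }z\in\mathcal C.
\]
Take $z=M(\gamma+\tau)$, where $\tau$ is the restriction of $\sigma$ to
$\{f+g<1\}$. By \eqref{eq:pairing}, $\int(f+g-1)\,d\tau\ge0$. The integrand
is negative $\tau$-a.e., so $\tau=0$, which proves~(a).

Taking $z=0$ gives $\int(f+g-1)\,d\gamma\le0$. By~(a) with $\sigma=\gamma$,
the integrand is nonnegative $\gamma$-a.e., and~(b) follows.
\end{proof}

\section{Universal Closest Refinement Pairs}
\label{sec:pairs}

It remains to turn $\gamma$ into a feasible pair satisfying the overlap
criterion. The main theorem then follows from Section~\ref{sec:overlap}.

\begin{proposition}[Existence]
\label{prop:existence}
If $\E$ is closed, then some feasible pair satisfies \eqref{eq:tight}.
\end{proposition}

\begin{proof}
Take $\gamma,f,g$ from Lemma~\ref{lem:first_order}. Since $f$ and $g$ are the
marginal densities of $\gamma$, both are positive $\gamma$-a.e. Let $\gamma/f$
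and $\gamma/g$ be the measures with densities $1/f(x)$ and $1/g(y)$ with
respect to $\gamma$. They are plans, with
\begin{equation}
\label{eq:normalized}
  [\gamma/f]_0=\mathbf 1_{\{f>0\}}\,\nu_0,
  \qquad
  [\gamma/g]_1=\mathbf 1_{\{g>0\}}\,\nu_1.
\end{equation}
By Lemma~\ref{lem:completion}, there is a feasible pair with
$\pi_0\ge\gamma/f$ and $\pi_1\ge\gamma/g$.

Fix $t>0$, and define
\[
  A:=\Bigl\{x\in\Omega_0:f(x)\ge\frac1{1+t}\Bigr\},
  \qquad
  B:=\Bigl\{y\in\Omega_1:g(y)>\frac t{1+t}\Bigr\}.
\]
Note that the two thresholds add up to $1$.

\step{Upper bound on the capped mass.}
Every $\sigma\in\Feas_1(t)$ has bounded marginal densities, so it is
square-integrable. By Lemma~\ref{lem:first_order}(a), $\sigma$-a.e.\ $(x,y)$
has $x\in A$ or $y\in B$. Hence $|\sigma|\le[\sigma]_0(A)+[\sigma]_1(B)$, and
therefore
\[
  \Fit_1(t)\le\nu_0(A)+t\nu_1(B).
\]

\step{Lower bound on the overlap.}
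By Lemma~\ref{lem:first_order}(b), $\gamma$-a.e.\ $(x,y)$ satisfies exactly
one of $x\in A$ and $y\in B$. In the first case $1/f(x)\le1+t\le t/g(y)$. In
the second case $t/g(y)<1+t<1/f(x)$. Together with \eqref{eq:normalized}, this
gives
\[
  |\pi_0\wedge t\pi_1|
  \ge\int\min\Bigl\{\frac1f,\frac tg\Bigr\}\,d\gamma
  =\int_{A\times\Omega_1}\frac{d\gamma}{f}
   +t\int_{\Omega_0\times B}\frac{d\gamma}{g}
  =\nu_0(A)+t\nu_1(B).
\]
Thus $|\pi_0\wedge t\pi_1|\ge\Fit_1(t)$, and \eqref{eq:chain} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:criterion}, condition~(i) holds if and only if both
inequalities in \eqref{eq:chain} are equalities for all $t>0$. For the first
inequality, this means that $\pi_1$ is a proportional response to $\pi_0$, by
Proposition~\ref{prop:response}. For the second, it means that $\pi_0$ is
level-optimal maximin, by Definition~\ref{defn:maximin}. Hence (i) is
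equivalent to~(ii). The hypotheses and condition~(i) are unchanged when the
sides are exchanged, so (i) is also equivalent to~(iii). If $\E$ is closed,
Propositions~\ref{prop:existence} and~\ref{prop:criterion} provide a
universally closest pair.
\end{proof}

\begin{remark}[Relation to equilibrium prices]
Since $f=1-g$ holds $\gamma$-a.e., the marginal of $\gamma/f$ on $\Omega_1$
has density $\rho=g/(1-g)$ with respect to $\nu_1$. Equivalently,
$g=\rho/(1+\rho)$. This is the transform by which Chan converts payload
densities into equilibrium prices \cite[Section~8.3]{Chan}. There the prices
are derived from the optimal refinements. Here $f$ and $g$ are found first,
and the refinements are derived from them.
\end{remark}

\end{document}
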